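\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\XX}{\mathbb X}
\newcommand{\D}{\mathbf D}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\epsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\allowdisplaybreaks

\title[Rough and symmetric-Stratonovich integrals]{Rough and symmetric-Stratonovich integrals driven by Gaussian processes: sharp conditions and exact rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

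\begin{abstract}
Ohashi and Russo proved that the rough and the symmetric-Stratonovich integrals of a stochastically controlled process $(Y,Y')$ coincide, for Gaussian noises of index $H>\frac13$ and Malliavin-regular $Y'$. We prove the equality in the optimal range $H>\frac14$, with no third-order correction. It suffices that the antisymmetric part of $Y'$ has time regularity better than $1-2H$. Alternatively, it may satisfy a Malliavin condition which, for $H>\frac13$, dispenses with two of their three hypotheses. A counterexample shows that the exponents in both conditions are sharp, and that the equality fails for general stochastically controlled processes. We also find the optimal rate of the first-order Stratonovich scheme. For solutions of rough differential equations it is $\e^{2H-1/2}$, and for fractional Brownian motion we identify the limit law of the error.
\end{abstract}

\maketitle

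\section{Introduction}

Let $X$ be a continuous $d$-dimensional Gaussian process on $[0,T]$ with increments of size $|t-s|^H$, $H<\frac12$, and let $\mathbf X=(X,\XX)$ be its geometric lift. Write $f_{s,t}=f_t-f_s$. Calculus via regularization \cite{RV} gives two ways of integrating a process $Y$ against $X$. The \emph{symmetric-Stratonovich integral} $\int_0^tY\,d^0X$ is the limit in probability, as $\e\downarrow0$, of
\begin{equation}\label{sym}
I^0_\e(t)=\frac1{2\e}\int_0^t\langle Y_s,X_{s-\e,s+\e}\rangle\,ds .
\end{equation}
Following \cite{GORT}, a pair $(Y,Y')$ is \emph{stochastically controlled}, written $(Y,Y')\in\mathcal D_X$, if for every $t$
\begin{equation}\label{orth}
O_\e(t):=\frac1\e\int_0^t\langle Y_{s,s+\e}-Y'_sX_{s,s+\e},\,X_{s,s+\e}\rangle\,ds\longrightarrow0\quad\text{in probability}.
\end{equation}
The \emph{stochastic rough integral} $\int_0^tY\,d\mathbf X$ of such a pair is the limit in probability of
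\begin{equation}\label{rough}
I^{\mathbf X}_\e(t)=\frac1\e\int_0^t\big(\langle Y_s,X_{s,s+\e}\rangle+Y'_s\XX_{s,s+\e}\big)\,ds .
\end{equation}
When $X$ is a semimartingale, the two integrals were compared in \cite{GORT}.

Ohashi and Russo \cite[Theorem 4.1]{OR} showed that they agree for a class of Gaussian processes with singular covariance and $H>\frac13$, under three hypotheses on the Malliavin derivative of $Y'$. They left the range $\frac14<H\le\frac13$ for later work, suggesting the use of a third-level process. For fractional Brownian motion with $H>\frac13$ and integrands solving rough differential equations, they bounded the mean-square error of \eqref{sym} by $\e^{(6H-2)-}$, and left open whether this is sharp. We settle these questions, and also the question whether the equality holds on the whole of $\mathcal D_X$.

The closest other work concerns discrete schemes. Liu, Selk and Tindel \cite{LST} proved that the trapezoid rule converges to the rough integral, for second-order controlled integrands and covariances of finite $\rho$-variation, $\rho<2$. Das, Kwossek and Pr\"omel \cite{DKP} give a pathwise criterion for Riemann sums along paths of finite $p$-variation, $p<3$. Matsuda and Perkowski \cite{MP} treat irregular functions of fractional Brownian motion. The exponent $2H-\frac12$ and Gaussian fluctuations were found for the discretized L\'evy area in \cite{NTU}, and for an Euler scheme in \cite{LT1}. Limit theorems for weighted sums were obtained by sewing in \cite{LT2} and by Malliavin calculus in \cite{AN}.

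Up to boundary terms, \eqref{sym} is an average of trapezoidal sums over shifted grids. Its mere convergence for pathwise controlled integrands is therefore the regularized counterpart of \cite{LST}. To our knowledge, the sharp conditions on $\mathcal D_X$, the counterexamples, and the exact rates for \eqref{sym} are new.

\subsection{Summary of the main results}
The following informal statements are made precise in Section \ref{main}. We denote by $\D$ the Malliavin derivative.

\begin{theorem}
Let $\frac14<H<\frac12$, $(Y,Y')\in\mathcal D_X$, and let $Z$ be the antisymmetric part of $Y'$. Suppose that one of the following holds.
\begin{enumerate}
\item The increments $Z_{s,t}$ are $o(|t-s|^{1-2H})$, possibly after subtracting a term $Z'_sX_{s,t}$.
\item $\D_vZ_s$ has bounded moments and, if $H\le\frac13$, has regularity better than $1-3H$ in $v$ on each side of $s$.
\end{enumerate}
Then either integral exists if the other does, and they are equal. None of the exponents $\frac14$, $1-2H$, $1-3H$ can be lowered. In particular, the equality fails for some adapted pairs in $\mathcal D_X$.
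\end{theorem}

\begin{theorem}
Let $Y$ be controlled by $\mathbf X$ with a remainder of order $\kappa>1-H$. The error of \eqref{sym} is $O(\e^{\kappa+H-1})$ if $\kappa<H+\frac12$, and $O(\e^{2H-1/2})$ if $\kappa>H+\frac12$. Both rates are optimal. The second case includes solutions of rough differential equations for every $H>\frac14$. In that case, for fractional Brownian motion, the rescaled error has a mixed Gaussian limit.
\end{theorem}

Thus the mean-square exponent $6H-2$ of \cite{OR} is optimal for general controlled rough paths, while for rough differential equations the true exponent is $4H-1$.

\subsection{Idea of the proofs}
As in \cite{OR}, everything reduces to an average of small L\'evy areas weighted by $Y'$. We expand each area into dyadic triangles, as in \cite{CQ}. Under time regularity, we pass from unweighted to weighted averages by a sewing argument stopped at scale $\e$. This step, and its use for the limit law, follow the method of Liu and Tindel \cite{LT1,LT2}.

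Under Malliavin regularity we integrate by parts once, as in \cite{OR}. The resulting trace term is a priori of order $\e^{3H-1}$, because $v\mapsto\D_vZ_s$ jumps at $v=s$. The new observation is that a shear, which does not change the area of a triangle, makes one of its sides orthogonal to $X_s$. The jump then drops out, and this takes us below $H=\frac13$.

Sections \ref{prel} and \ref{gauss} contain the notation and the Gaussian tools. The results are stated in Section \ref{main} and proved in Sections \ref{pf1}--\ref{pf3}. Two technical lemmas are proved in Section \ref{app}.

\section{Preliminaries}\label{prel}

We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb P)$, and take $0<\e<(1\wedge T)/4$. Constants implied by $\lesssim$ do not depend on $\e$ or on time variables. All processes are jointly measurable, $Y$ is continuous, and $Y'$ has integrable paths. Times outside $[0,T]$ are replaced by the nearest endpoint. For an interval $J=[s,t]$ we put $X_J=X_{s,t}$. Its left and right halves are $J^-$ and $J^+$, and $\cP_n(J)$ is its partition into $2^n$ equal parts. Tensors are contracted along their first indices. For instance, $(Y'X)^j=\sum_iY'^{ij}X^i$ and $Y'\XX=\sum_{i,j}Y'^{ij}\XX^{ij}$.

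The lift being geometric, $\XX_{s,t}=\frac12X_{s,t}\otimes X_{s,t}+A_{s,t}$, where the area $A$ is antisymmetric. Set
\[
a_u=\e^{-1}A_{u,u+\e},\qquad \Lambda_\e(Z)_t=\int_0^tZ_ua_u\,du .
\]
Only the antisymmetric part of $Z$ contributes to $\Lambda_\e(Z)$. A change of variables gives
\begin{equation}\label{trap}
I^0_\e(t)=\frac1{2\e}\int_0^t\langle Y_s+Y_{s+\e},X_{s,s+\e}\rangle\,ds+b_\e(t),
\end{equation}
where $b_\e(t)=\frac1{2\e}\big(\int_{-\e}^0-\int_{t-\e}^t\big)\langle Y_{s+\e},X_{s,s+\e}\rangle ds$ tends to zero almost surely. Consequently,
\begin{equation}\label{key}
I^{\mathbf X}_\e(t)-I^0_\e(t)=\Lambda_\e(Y')_t-\tfrac12O_\e(t)-b_\e(t).
\end{equation}

On a finite sum of Wiener chaoses, all $L^q$ norms are equivalent and convergence in probability implies convergence in $L^q$ \cite{Jan}. We use this without further mention.

\section{The Gaussian space and estimates on the area}\label{gauss}

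Unless stated otherwise, $\frac14<H<\frac12$, and $X$ is a continuous centered Gaussian process with independent components and $X_0=0$. Our standing hypothesis is the usual one for H\"older Gaussian rough paths.

\medskip\noindent\textbf{Assumption G.} For all $i$, all $s<t$, and all partitions $\cP,\mathcal Q$ of $[s,t]$,
\[
\sum_{I\in\cP}\sum_{J\in\mathcal Q}\big|\E X^i_IX^i_J\big|^{1/(2H)}\lesssim t-s .
\]

In particular $\|X_{s,t}\|_q\lesssim|t-s|^H$. By \cite[Chapter 15]{FV}, the first three iterated integrals of the piecewise linear interpolations of $X$ converge in every $L^q$, along any partitions with vanishing mesh. The limit $(X,\XX,\XX^{(3)})$ is a geometric $\theta$-H\"older rough path for each $\theta<H$, and its H\"older norm has all moments.

For Malliavin calculus we use the setting of \cite{OR}.

\medskip\noindent\textbf{Assumption S.} The components have the same law, and $\|X_{s,t}\|_2\lesssim|t-s|^H$. The Hilbert space $\cH$ of Wiener integrands of one component is a space of functions on $[0,T]$, containing the indicators of intervals, with
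\begin{equation}\label{inner}
\langle f,g\rangle_\cH=\int fg\,d\nu+\frac12\iint\big(f(v)-f(w)\big)\big(g(v)-g(w)\big)\mu(v,w)\,dv\,dw .
\end{equation}
Here $\nu$ is a finite absolutely continuous measure, $\mu$ is symmetric, and $0\le\mu(v,w)\lesssim|v-w|^{2H-2}+\phi(v,w)$ for some $\phi\in L^1([0,T]^2)$.

\medskip
Assumptions A, B and C of \cite{OR}, with $\alpha=2H-2$, imply Assumption S, with $\nu=R(dr,T)$ and $\mu=-\partial^2R$, where $R$ is the covariance. See \cite[Section 3.1]{OR} and \cite{KR}. Fractional and bifractional Brownian motion are examples, and for both of them $\mu(v,w)\gtrsim|v-w|^{2H-2}$.

The first assertion of the next lemma is a form of the Jain--Monrad criterion of \cite{FGGR}.

\begin{lemma}\label{schur}
Assumption S implies Assumption G. Moreover, for non-overlapping intervals $J$ of length at most $\delta$ and vectors $c_J$ in a Hilbert space $E$,
\begin{equation}\label{op}
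\Big\|\sum_Jc_J\otimes\1_J\Big\|^2_{E\otimes\cH}\lesssim\delta^{2H}\sum_J\|c_J\|_E^2 .
\end{equation}
\end{lemma}

\begin{proof}
If $|f|\le1$, then \eqref{inner} gives $|\langle f,\1_I\rangle_\cH|\le\nu(I)+2\int_I\int_{I^c}\mu\le2\|\1_I\|_\cH^2$. Taking $f=\sum_J\pm\1_J$, we get $\sum_J|\E X^i_IX^i_J|\lesssim|I|^{2H}$. Raising this to the power $1/(2H)>1$ and summing over $I$ gives Assumption G. Schur's test gives \eqref{op}.
\end{proof}

We write $X^j(g)$ for the Wiener integral of $g$ against $X^j$, $\D^j$ for the $j$th component of $\D$, and $\boldsymbol\delta$ for the divergence. For $F\in\mathbb D^{1,2}$, $g\in\cH$ and $u\in\mathbb D^{1,2}(\cH^d)$, we have \cite[Section 1.3]{Nua}
\begin{equation}\label{ibp}
FX^j(g)=\boldsymbol\delta(Fg\,e_j)+\langle\D^jF,g\rangle_\cH,\qquad\|\boldsymbol\delta u\|_2\le\|u\|_{\mathbb D^{1,2}(\cH^d)} .
\end{equation}

\subsection{Averages of small areas}
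The area of the triangle built on an interval $J$ is
\[
\Delta_J=\tfrac12\big(X_{J^-}\otimes X_{J^+}-X_{J^+}\otimes X_{J^-}\big).
\]
Refining a polygon adds one triangle per side. Hence, in every $L^q$,
\begin{equation}\label{tri}
A_I=\sum_{n\ge0}\sum_{J\in\cP_n(I)}\Delta_J .
\end{equation}
The next two lemmas are proved in Section \ref{app}.

\begin{lemma}\label{area}
Let Assumption G hold, and let $q<\infty$, $0\le s<t\le T$, $h=t-s$ and $\ell>0$. Let $u\mapsto u^*$ be deterministic and measurable, with $s\vee(u-\ell)\le u^*\le u$. Let $B$ be either $\XX^{(3)}$ or $\XX\otimes X$. Then $\|\XX_{s,t}\|_q\lesssim h^{2H}$, $\|B_{s,t}\|_q\lesssim h^{3H}$, and
\begin{align}
\Big\|\int_s^ta_u\,du\Big\|_q&\lesssim\e^{2H-\frac12}h^{\frac12},\label{a1}\\
\Big\|\int_s^tX_{u^*,u}\otimes a_u\,du\Big\|_q&\lesssim\e^{2H-\frac12}\ell^{H-\frac14}h^{\frac34},\label{a2}\\
\Big\|\frac1\e\int_s^tB_{u,u+\e}\,du\Big\|_q&\lesssim\e^{3H-\frac34}h^{\frac34}.\label{a3}
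\end{align}
\end{lemma}

Let $(W^{ij})_{i<j}$ be independent standard Brownian motions, independent of the original probability space, and let
\[
\sigma_H^2=\frac{\Gamma(2H+1)^2\sin^2(\pi H)}{\pi}\int_0^\infty\frac{(x-\sin x)^2}{x^{2+4H}}\,dx\in(0,\infty).
\]

\begin{lemma}\label{clt}
Let $X$ be a fractional Brownian motion. The finite-dimensional distributions of $W^{\e,ij}_t=\e^{\frac12-2H}\int_0^ta^{ij}_u\,du$, $i<j$, converge stably to those of $(\sigma_HW^{ij})_{i<j}$.
\end{lemma}

\subsection{Controlled processes}

\begin{definition}
For $\kappa>0$, we write $(Y,Y',Y'')\in\mathscr D^\kappa$ if, for every $q<\infty$, the three processes are bounded in $L^q$ and, whenever $0\le t-s\le h\le T$,
\[
\|Y_{s,t}-Y'_sX_{s,t}-Y''_s\XX_{s,t}\|_q+h^H\|Y'_{s,t}-Y''_sX_{s,t}\|_q+h^{2H}\|Y''_{s,t}\|_q\lesssim h^\kappa .
\]
\end{definition}

No adaptedness is required, and $Y''=0$ is allowed. Put $\Xi_{s,t}=\langle Y_s,X_{s,t}\rangle+Y'_s\XX_{s,t}+Y''_s\XX^{(3)}_{s,t}$. Chen's relation gives $\|\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}\|_r\lesssim|t-s|^{\kappa+H}$ for $s<u<t$ and $r<\infty$. If $\kappa>1-H$, the sewing lemma \cite[Lemma 4.2]{FH}, applied in $L^r$, shows that the Riemann sums of $\Xi$ converge to a process $\cI$ with
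\begin{equation}\label{sew}
\|\cI_{s,t}-\Xi_{s,t}\|_r\lesssim|t-s|^{\kappa+H},\qquad\|\cI_{s,t}\|_r\lesssim|t-s|^H .
\end{equation}
This is Gubinelli's integral \cite{Gub}. We take its continuous version.

\begin{remark}\label{loc}
Consider a pathwise $\theta$-H\"older controlled rough path, of first order with $\frac13<\theta<H$, or of second order with $\frac14<\theta<H$. After multiplication by the indicator of the event that its norms are at most $n$, it belongs to $\mathscr D^{2\theta}$ or $\mathscr D^{3\theta}$, respectively. In both cases $\kappa>1-H$. Our statements on almost sure convergence and on convergence in probability therefore apply to all such paths.
\end{remark}

\section{Main results}\label{main}

We consider two conditions on a matrix-valued process $Z$.

\medskip\noindent\textbf{Condition T.} For some $q>1$ and some process $Z'$, both $Z$ and $Z'$ are bounded in $L^q$, and as $h\downarrow0$
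\begin{equation}\label{omega}
\omega(h):=\sup_{0\le t-s\le h}\big(\|Z_{s,t}-Z'_sX_{s,t}\|_q+h^H\|Z'_{s,t}\|_q\big)=o(h^{1-2H}).
\end{equation}

\noindent\textbf{Condition M.} Assumption S holds and, for some $p>2$,
\begin{equation}\label{M1}
\sup_s\|Z_s\|_{\mathbb D^{1,p}}+\sup_{s,v}\|\D_vZ_s\|_2<\infty .
\end{equation}
Moreover, $\|\D_vZ_s-\D_wZ_s\|_2\le\Psi(v,w)$ whenever $s$ is not between $v$ and $w$, where $\Psi$ is symmetric and
\begin{equation}\label{M2}
\iint_{[0,T]^2}\Psi(v,w)\,|v-w|^{3H-2}\,dv\,dw<\infty .
\end{equation}

\begin{theorem}\label{T1}
Let Assumption G hold with $\frac14<H<\frac12$, and let $(Y,Y')\in\mathcal D_X$. Suppose that the antisymmetric part of $Y'$ satisfies Condition T or Condition M. Then $I^{\mathbf X}_\e(t)-I^0_\e(t)\to0$ in probability for each $t$. Hence $\int_0^tY\,d\mathbf X$ exists if and only if $\int_0^tY\,d^0X$ exists, and then the two are equal.
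\end{theorem}

\begin{remark}
Theorem \ref{T1} contains \cite[Theorem 4.1]{OR}. Indeed, hypothesis (2) of that theorem implies \eqref{M1}, and for $H>\frac13$ a constant $\Psi$ satisfies \eqref{M2}. So its hypotheses (1) and (3) can be deleted. The second-order process of \cite{OR} is our $\XX$, by Theorem \ref{T2} below applied to $Y=X^ie_j$.

Now let $\frac14<H\le\frac13$ and $\mu\gtrsim|v-w|^{2H-2}$, as in both examples of \cite{OR}. Their hypothesis (3) then gives a $\Psi$ with $\Psi|v-w|^{H-1}\in L^2$. Since $|v-w|^{2H-1}\in L^2$, \eqref{M2} follows. For such covariances, their theorem thus holds unchanged for all $H>\frac14$. We do not claim this for covariances without the lower bound on $\mu$.
\end{remark}

We turn to rates. Write $\cE_\e(t)=\cI_t-I^0_\e(t)$.

\begin{theorem}\label{T2}
Let Assumption G hold, and let $(Y,Y',Y'')\in\mathscr D^\kappa$ with $\kappa>1-H$. Then $(Y,Y')\in\mathcal D_X$ and $\int_0^tY\,d^0X=\int_0^tY\,d\mathbf X=\cI_t$. Moreover, the following hold.
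\begin{enumerate}
\item For every $r<\infty$,
\begin{align*}
\sup_t\|\cE_\e(t)\|_r&\lesssim\e^{\kappa+H-1}&&\text{if }\kappa<H+\tfrac12,\\
\sup_t\|\cE_\e(t)\|_r&\lesssim\e^{2H-\frac12}|\log\e|&&\text{if }\kappa=H+\tfrac12,\\
\big\|\sup_t|\cE_\e(t)|\big\|_r&\lesssim\e^{2H-\frac12}&&\text{if }\kappa>H+\tfrac12.
\end{align*}
\item If $\lambda<\min(\kappa+H-1,2H-\frac12)$, then $\sup_{\e,t}\e^{-\lambda}|\cE_\e(t)|$ has finite moments of all orders. In particular, the scheme converges almost surely, uniformly in $t$.
\item If $X$ is a fractional Brownian motion and $\kappa>H+\frac12$, then, stably in $C([0,T])$,
\[
\e^{\frac12-2H}\cE_\e\longrightarrow\sigma_H\sum_{i<j}\int_0^\cdot\big(Y'^{ij}_s-Y'^{ji}_s\big)\,dW^{ij}_s .
\]
\end{enumerate}
\end{theorem}

By (1) and (3), $\e^{1-4H}\E|\cE_\e(t)|^2\to\sigma_H^2\sum_{i<j}\int_0^t\E|Y'^{ij}_s-Y'^{ji}_s|^2ds$. So the third rate in (1) is exact unless $Y'$ is symmetric. The next theorem shows that the other exponents are also optimal.

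\begin{theorem}\label{T3}
Let $X$ be a fractional Brownian motion.
\begin{enumerate}
\item Let $d=2$ and $\frac14<H<\frac12$. There is an adapted pair $(Y,Y')\in\mathcal D_X$ such that both integrals exist and
\[
\int_0^tY\,d\mathbf X-\int_0^tY\,d^0X=ct,\qquad c>0 .
\]
For every $q<\infty$, $Y'$ is bounded in $\mathbb D^{1,q}$ and $\|Y'_{s,t}\|_q\lesssim|t-s|^{1-2H}$. If $H<\frac13$, then in addition $\|\D_vY'_s\|_q\lesssim1$ and $\|\D_vY'_s-\D_wY'_s\|_q\lesssim|v-w|^{1-3H}$.
\item Let $d=1$, $\frac14<H<\frac12$ and $1-H\le\kappa<1$. There is an adapted $Y$ with $(Y,0,0)\in\mathscr D^\kappa$ and the following property. If $\kappa>1-H$, then $\|\cE_\e(T)\|_1\gtrsim\e^{\kappa+H-1}$ for small $\e$. If $\kappa=1-H$, then $\int_0^TY\,d^0X$ does not exist.
\item Let $d=2$ and $0<H\le\frac14$. Then $\int_0^TX^1\,d^0X^2$ does not exist.
\end{enumerate}
\end{theorem}

By part (1), $o$ cannot be replaced by $O$ in \eqref{omega}. For $H<\frac13$, the same example misses \eqref{M2} only by a logarithmic divergence. Part (2) with $\kappa=2H>\frac23$ gives a controlled rough path whose mean-square error is at least of order $\e^{6H-2}$. Part (3) is the analogue for \eqref{sym} of the divergence found in \cite{CQ}.

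We do not determine whether the logarithm at $\kappa=H+\frac12$ is needed. Also, Theorem \ref{T2} does not replace the Skorohod representation of \cite[Theorem 4.2]{OR}, which covers some integrands that are not controlled.

\subsection{The case of rough differential equations}
We identify vector fields with first-order differential operators.

\begin{corollary}
Let Assumption G hold and let $V_1,\dots,V_d\in C^4_b(\R^m,\R^m)$; the class $C^3_b$ suffices if $H>\frac13$. Let $U$ solve $dU=V(U)\,d\mathbf X$, $U_0=\xi\in\R^m$. If $f:\R^m\to\R^d$ has bounded continuous derivatives of orders $1$, $2$ and $3$, then Theorem \ref{T2} applies to $Y=f(U)$ with some $\kappa>H+\frac12$. In particular, $U_t=\xi+\int_0^tV(U)\,d^0X$. For fractional Brownian motion, stably in $C([0,T];\R^m)$,
\[
\e^{\frac12-2H}\Big(U_\cdot-\xi-\frac1{2\e}\int_0^\cdot V(U_s)X_{s-\e,s+\e}\,ds\Big)\longrightarrow\sigma_H\sum_{i<j}\int_0^\cdot[V_i,V_j](U_s)\,dW^{ij}_s .
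\]
\end{corollary}

\begin{proof}
Since $H>\frac14$, we can choose $\theta<H$ with $3\theta>H+\frac12$ and $\theta>\frac14$. If $H>\frac13$, we also take $\theta>\frac13$. The Euler estimate \cite[Corollary 10.15]{FV} gives
\[
\Big|U_{s,t}-\sum_iV_i(U_s)X^i_{s,t}-\sum_{i,j}(DV_j\,V_i)(U_s)\XX^{ij}_{s,t}\Big|\le C|t-s|^{3\theta},
\]
where $C$ is polynomial in the $\theta$-H\"older norm of the lift. By Taylor's formula, $Y=f(U)$, $Y'^{jk}=V_jf^k(U)$ and $Y''^{ijk}=V_iV_jf^k(U)$ form an element of $\mathscr D^{3\theta}$. For the last two claims, apply Theorem \ref{T2} to linear combinations of the rows of $V$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{pf1}

By \eqref{key} and \eqref{orth}, it suffices to show that $\Lambda_\e(Z)_t\to0$ in $L^1$ under either condition.

\subsection{The case of Condition T}

\begin{lemma}\label{weight}
Let $1\le r<q$ and $M=\sup_s(\|Z_s\|_q+\|Z'_s\|_q)<\infty$. Let $\omega$ be the modulus in \eqref{omega}, with no decay assumed. Put $G_{s,t}=\int_s^t(Z_{s,u}-Z'_sX_{s,u})a_u\,du$. If $t-s\ge\e$, then
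\begin{equation}\label{w1}
\|G_{s,t}\|_r\lesssim\e^{2H-\frac12}(t-s)\int_\e^{2(t-s)}\omega(h)h^{-\frac32}\,dh .
\end{equation}
For all $s<t$,
\begin{equation}\label{w2}
\|\Lambda_\e(Z)_{s,t}\|_r\lesssim\e^{2H-\frac12}(t-s)^{\frac12}\Big(M+\int_\e^{2T}\omega(h)h^{-\frac32}\,dh\Big).
\end{equation}
The implied constants do not depend on $Z$ or $Z'$.
\end{lemma}

\begin{proof}
If $[x,y]$ has length $h$ and midpoint $z$, then
\[
G_{x,y}-G_{x,z}-G_{z,y}=(Z_{x,z}-Z'_xX_{x,z})\int_z^ya_u\,du+Z'_{x,z}\int_z^yX_{z,u}\otimes a_u\,du .
\]
By H\"older's inequality, \eqref{a1}, and \eqref{a2} with $\ell=h$, this has $L^r$ norm $\lesssim\omega(h)\e^{2H-1/2}h^{1/2}$. If $\e\le h<2\e$, then $G_{x,y}$ itself obeys the same bound, since $a_u=O(\e^{2H-1})$ in all moments.

Let $h_n=2^{-n}(t-s)$, and bisect $[s,t]$ until $h_n<2\e$. This gives
\[
\|G_{s,t}\|_r\lesssim\e^{2H-\frac12}(t-s)\sum_{n:\,h_n\ge\e}\omega(h_n)h_n^{-\frac12},
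\]
and \eqref{w1} follows because $\omega$ is non-decreasing. For $t-s\ge\e$, we obtain \eqref{w2} by adding the two terms $Z_s\int_s^ta_u\,du$ and $Z'_s\int_s^tX_{s,u}\otimes a_u\,du$, which are bounded by \eqref{a1} and \eqref{a2}. For $t-s<\e$, use the trivial bound $M(t-s)\e^{2H-1}$.
\end{proof}

Under Condition T, the integrand in \eqref{w2} is $o(h^{-1/2-2H})$. As $H>\frac14$, the integral is $o(\e^{1/2-2H})$. Hence $\Lambda_\e(Z)_t\to0$ in $L^1$.

\subsection{The case of Condition M}
We may take $Z$ scalar and $\Psi$ bounded, and treat one entry $A^{ij}$ with $i\ne j$. The times $s<\e$ and $s>T-\e$ contribute $O(\e^{2H})$ to $\Lambda_\e(Z)_t$ in $L^1$. Let $S_\tau$ be the set of points of $(\tau+\mathbb Z)\e$ in $[\e,t\wedge(T-\e)]$. By \eqref{tri}, what remains is
\begin{equation}\label{grid}
\int_0^1\sum_{n\ge0}\ \sum_{s\in S_\tau}\ \sum_{J\in\cP_n([s,s+\e])}Z_s\Delta^{ij}_J\,d\tau .
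\end{equation}
At level $n$, the intervals $J$ are non-overlapping and have length $\delta_n=2^{-n}\e$.

\medskip\noindent\textbf{Shearing the triangles.} Given $s$ and $J$, let $\mu_\pm=\int_{J^\pm}\int_0^s\mu(v,w)\,dw\,dv$. These numbers are finite by \eqref{inner}. Set
\[
\vartheta=\frac{\mu_+}{\mu_++\mu_-},\qquad g_J=(1-\vartheta)\1_{J^+}-\vartheta\1_{J^-},
\]
with $0/0=0$. Then $|g_J|\le\1_J$ almost everywhere, and direct computation gives
\begin{equation}\label{shear}
\int_J\int_0^sg_J(v)\mu(v,w)\,dw\,dv=0,\qquad2\Delta^{ij}_J=X^i_J\,X^j(g_J)-X^j_J\,X^i(g_J).
\end{equation}
By symmetry we treat only the first product. Since $\D^jX^i_J=0$, \eqref{ibp} gives, for fixed $n$ and $\tau$,
\[
\sum_{s,J}Z_sX^i_JX^j(g_J)=\boldsymbol\delta\Big(\sum_{s,J}Z_sX^i_J\,g_Je_j\Big)+\sum_{s,J}X^i_J\langle\D^jZ_s,g_J\rangle_\cH .
\]

\noindent\textbf{The Skorohod integral.} By \eqref{M1} and H\"older's inequality, $\|Z_sX^i_J\|_{\mathbb D^{1,2}}\lesssim\delta_n^H$. There are $O(1/\delta_n)$ intervals $J$. So \eqref{ibp} and \eqref{op}, with $E=\mathbb D^{1,2}$, bound the $L^2$ norm of the divergence by $C\delta_n^{2H-1/2}$. The sum over $n$ is $O(\e^{2H-1/2})$.

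\medskip\noindent\textbf{The trace term.} By the Cauchy--Schwarz inequality, its contribution to \eqref{grid} has $L^1$ norm at most a constant times
\begin{equation}\label{trace}
\int_0^1\sum_n\delta_n^H\sum_{s,J}\big\|\langle\D^jZ_s,g_J\rangle_\cH\big\|_2\,d\tau .
\end{equation}
We show that this is $\lesssim\e^H+\mathcal R_\e$, where
\[
\mathcal R_\e=\iint\Psi(v,w)\,(\e\wedge|v-w|)^H\,|v-w|^{2H-2}\,dv\,dw .
\]
This will finish the proof, since $\mathcal R_\e\to0$ by \eqref{M2} and dominated convergence.

Write $f=\D^jZ_s$. As $g_J$ vanishes on $[0,s)$, \eqref{inner} gives $\langle f,g_J\rangle_\cH=Q_1+Q_2+Q_3$, with
\begin{align*}
Q_1&=\int fg_J\,d\nu,\\
Q_2&=\frac12\iint_{v,w>s}\big(f(v)-f(w)\big)\big(g_J(v)-g_J(w)\big)\mu(v,w)\,dv\,dw,\\
Q_3&=\int_J\int_0^s\big(f(v)-f(w)\big)g_J(v)\mu(v,w)\,dw\,dv .
\end{align*}
By \eqref{M1}, $\|Q_1\|_2\lesssim\nu(J)$. So $Q_1$ contributes $O(\e^H)$ to \eqref{trace}.

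In $Q_2$ we have $\|f(v)-f(w)\|_2\le\Psi(v,w)$. For fixed $n$ and $\tau$, the sum $\sum_{s,J}|g_J(v)-g_J(w)|$ is at most $2$. It vanishes unless the grid $\tau\e+\frac12\delta_n\mathbb Z$ separates $v$ from $w$, and this happens for a set of $\tau$ of measure at most $1\wedge(2|v-w|/\delta_n)$. Moreover,
\[
\sum_n\delta_n^H\big(1\wedge(|v-w|/\delta_n)\big)\lesssim(\e\wedge|v-w|)^H .
\]
So $Q_2$ contributes $\lesssim\mathcal R_\e+\e^H\|\phi\|_{L^1}$.

For $Q_3$, let $f^+$ and $f^-$ be the means of $f$ over $[s,s+\e]$ and $[s-\e,s]$. By \eqref{shear}, we may replace $f(v)-f(w)$ with $(f(v)-f^+)-(f(w)-f^-)$. This removes the jump of $f$ at $s$. We sum over $J$ and $n$, and use $\int_0^1\sum_{s\in S_\tau}d\tau\le\e^{-1}\int_\e^{T-\e}ds$ for non-negative summands. The contribution of $Q_3$ is then at most a constant times
\[
\e^{H-2}\int_\e^{T-\e}\!ds\int_s^{s+\e}\!dv\int_0^s\!dw\;\mu(v,w)\Big(\int_s^{s+\e}\Psi(v,u)\,du+\int_{s-\e}^s\Psi(w,u)\,du\Big).
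\]
The part of $\mu$ bounded by $\phi$ gives $O(\e^H)$, so we may replace $\mu(v,w)$ by $(v-w)^{2H-2}$.

In the term with $\Psi(v,u)$, we have $|u-v|\le\e$, and the integral over $w<s$ and $s\in[v-\e,v]$ is $\lesssim\e^{2H}$. In the term with $\Psi(w,u)$, we integrate over $v\in[s,s+\e]$ and $s\in[u,u+\e]$ with $s>w$. The result is always $\lesssim\e^{2H}$. If $|u-w|>\e$, then $w<u\le v$, and the result is at most $\e^2|u-w|^{2H-2}$. After multiplication by $\e^{H-2}$, both terms are therefore $\lesssim\mathcal R_\e$. \qed

\section{Proof of Theorem \ref{T2}}\label{pf2}

The classes $\mathscr D^\kappa$ decrease in $\kappa$, and $H+\frac12<\min(1,2H+\frac14)$. We may therefore assume that $\kappa<\min(1,2H+\frac14)$. All $O$-terms below are in $L^r$, for every $r<\infty$, uniformly in $t$.

\medskip\noindent\textbf{Step 1: the third level is negligible.} Let $B$ be as in Lemma \ref{area}. We claim that
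\begin{equation}\label{third}
\frac1\e\int_0^tY''_uB_{u,u+\e}\,du=O(\e^{\kappa+H-1}).
\end{equation}
For $t<\e$ this is trivial. Otherwise, put $G_{x,y}=\e^{-1}\int_x^yY''_{x,u}B_{u,u+\e}\,du$ and bisect as in Lemma \ref{weight}. On an interval of length $h$, \eqref{a3} gives
\[
G_{x,y}-G_{x,z}-G_{z,y}=Y''_{x,z}\,\frac1\e\int_z^yB_{u,u+\e}\,du=O\big(h^{\kappa-2H}\e^{3H-\frac34}h^{\frac34}\big).
\]
The same bound holds for $G_{x,y}$ when $\e\le h<2\e$. Adding the term with $Y''_0$, we bound the left side of \eqref{third} by a constant times
\[
\e^{3H-\frac34}\Big(1+\sum_{h_n\ge\e}h_n^{\kappa-2H-\frac14}\Big)\lesssim\e^{\kappa+H-1}.
\]

\noindent\textbf{Step 2: the leading term of the error.} By the definition of $\mathscr D^\kappa$ and \eqref{third} with $B=\XX\otimes X$, we have $O_\e(t)=O(\e^{\kappa+H-1})$. In particular, $(Y,Y')\in\mathcal D_X$. By \eqref{sew} and \eqref{third} with $B=\XX^{(3)}$,
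\[
\cI_t=\frac1\e\int_0^t\cI_{s,s+\e}\,ds+O(\e^H)=I^{\mathbf X}_\e(t)+O(\e^{\kappa+H-1}).
\]
So $\int_0^tY\,d\mathbf X=\cI_t$. Since $b_\e(t)=O(\e^H)$, \eqref{key} yields
\begin{equation}\label{N}
\mathcal N_\e(t):=\cE_\e(t)-\Lambda_\e(Y')_t=O(\e^{\kappa+H-1}).
\end{equation}
Now apply \eqref{w2} with $(Z,Z')=(Y',Y'')$, for which $\omega(h)\lesssim h^{\kappa-H}$. This gives the three rates in (1), with the supremum outside the norm. In particular, $\int_0^tY\,d^0X=\cI_t$.

\medskip\noindent\textbf{Step 3: uniform bounds.} For $\e,\e'\in[\eta,2\eta]$, \eqref{sym} and \eqref{sew} give the crude estimate
\[
\|\cE_\e(t)-\cE_{\e'}(t')\|_r\lesssim\eta^{-2}\big(|t-t'|+|\e-\e'|\big)^H .
\]
By Step 2, the left side is also $\lesssim\eta^\lambda$, for any $\lambda>0$ as in (2). A geometric mean of the two bounds, with a small weight $\beta>0$ on the first, gives $\eta^{\lambda-\beta(\lambda+2)}(|t-t'|+|\e-\e'|)^{\beta H}$. Take $r>2/(\beta H)$. By Kolmogorov's criterion, the supremum of $|\cE|$ over $[\eta,2\eta]\times[0,T]$ has $L^r$ norm $\lesssim\eta^{\lambda-\beta(\lambda+2)}$. Summing over dyadic $\eta$ proves (2), since $\beta$ is arbitrary.

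Let now $\kappa>H+\frac12$, so that $\kappa+H-1>2H-\frac12$. The same interpolation in $t$ alone, applied to \eqref{N}, gives $\|\sup_t|\mathcal N_\e(t)|\|_r=o(\e^{2H-1/2})$. By \eqref{w2},
\[
\|\e^{\frac12-2H}\Lambda_\e(Y')_{s,t}\|_r\lesssim|t-s|^{\frac12}.
\]
Kolmogorov's criterion completes the proof of (1), and shows that $\e^{1/2-2H}\cE_\e$ is tight in $C([0,T])$.

\medskip\noindent\textbf{Step 4: the limit law.} It remains to identify the finite-dimensional limits of $\e^{1/2-2H}\Lambda_\e(Y')$. Take a uniform partition of $[0,T]$ with mesh $h$, and a uniform refinement with mesh $\ell$. Let $\underline u$ and $u^*$ be the left endpoints of the coarse and the fine cell containing $u$. Define the step process
\[
Z^{h,\ell}_u=Y'_{\underline u}+Y''_{\underline u}X_{\underline u,u^*}.
\]
Then $Y'_u-Z_u^{h,\ell}=(Y'_{\underline u,u}-Y''_{\underline u}X_{\underline u,u})+Y''_{\underline u}X_{u^*,u}$. Applying \eqref{w1} and \eqref{a2} on each coarse cell, we get, for every $t$,
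\[
\limsup_{\e\downarrow0}\e^{\frac12-2H}\big\|\Lambda_\e(Y'-Z^{h,\ell})_t\big\|_2\lesssim h^{\kappa-H-\frac12}+C_h\,\ell^{H-\frac14}.
\]
The right side vanishes as $\ell\to0$ and then $h\to0$. For fixed $h$ and $\ell$, $\e^{1/2-2H}\Lambda_\e(Z^{h,\ell})_t$ is a finite linear combination of increments of $W^\e$, with random coefficients that do not depend on $\e$. By Lemma \ref{clt}, it converges stably, jointly in finitely many $t$, to the expression in (3) with $Z^{h,\ell}$ in place of $Y'$. Finally, $Z^{h,\ell}\to Y'$ in $L^2(\mathbb P\otimes du)$ as $h\to0$, uniformly in $\ell$. So these Wiener integrals converge in $L^2$ to the one in (3). \qed

\section{Proof of Theorem \ref{T3}}\label{pf3}

\subsection{Part (1)}
Define
\[
\Phi_\delta(s)=\frac1\delta\int_{s-\delta}^sX^1_{u-\delta,u}\,X^2_{u-2\delta,u-\delta}\,du,\qquad z_s=\int_0^1\delta^{-4H}\Phi_\delta(s)\,d\delta .
\]
Being a moving average, $\Phi_\delta$ satisfies $\|\Phi_\delta(s)\|_q\lesssim\delta^{2H}$ and
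\begin{equation}\label{Phi}
\|\Phi_\delta(t)-\Phi_\delta(s)\|_q\lesssim\delta^{2H}\big(1\wedge(|t-s|/\delta)\big).
\end{equation}
Hence $z$ is adapted and $\|z_{s,t}\|_q\lesssim|t-s|^{1-2H}$. It lies in the second chaos, so it is bounded in $\mathbb D^{1,q}$. Differentiating under the integral gives $\|\D_v\Phi_\delta(s)\|_q\lesssim\delta^H$ and $\|\D_v\Phi_\delta(s)-\D_w\Phi_\delta(s)\|_q\lesssim\delta^H(1\wedge(|v-w|/\delta))$. For $H<\frac13$, integration against $\delta^{-4H}d\delta$ yields the stated bounds on the Malliavin derivative.

Let $Y=0$, and let $Y'$ be antisymmetric with $Y'^{12}=z/2$. Then $O_\e\equiv0$, so $(Y,Y')\in\mathcal D_X$. Also $I^0_\e\equiv0$, whereas $I^{\mathbf X}_\e(t)=\int_0^tz_sa^{12}_s\,ds$. We show that the latter tends to $ct$ with $c>0$.

Fix $L>1$, and split $z=z^<+z^>$ according to whether $\delta\le L\e$ or $\delta>L\e$. By \eqref{Phi}, the modulus of $z^>$ is $\lesssim\min(h^{1-2H},h(L\e)^{-2H})$. So \eqref{w2}, with $Z'=0$, gives
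\begin{equation}\label{large}
\limsup_{\e\downarrow0}\Big\|\int_0^tz^>_sa^{12}_s\,ds\Big\|_1\lesssim L^{\frac12-2H}.
\end{equation}
In the term with $z^<$, we may replace $X$ by a two-sided fractional Brownian motion, at a cost $O(\e)$ in $L^1$ for fixed $L$. By scaling, this term then has the law of
\[
\e\int_0^{t/\e}\Big(\int_0^L\delta^{-4H}\Phi_\delta(u)\,d\delta\Big)A^{12}_{u,u+1}\,du .
\]
The increments of fractional Brownian motion are stationary and ergodic. So this converges in $L^1$ to $tc_L$, where
\[
c_L=\int_0^L\delta^{-4H}\,\E\big[\Phi_\delta(0)A^{12}_{0,1}\big]\,d\delta .
\]

We claim that the expectation is positive. By \eqref{tri}, it suffices to show that $\E[X^1_IX^2_{I'}\Delta^{12}_J]>0$ whenever the intervals $I'$, $I$, $J$ are non-overlapping and appear in this order. This expectation is $\frac12H^2(1-2H)^2$ times the integral of
\[
\big((v-x)(w-y)\big)^{2H-2}-\big((w-x)(v-y)\big)^{2H-2}
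\]
over $y\in I'$, $x\in I$, $v\in J^-$ and $w\in J^+$. The integrand is positive, because $2H-2<0$ and
\[
(w-x)(v-y)-(v-x)(w-y)=(x-y)(w-v)>0 .
\]
Thus $c_L$ is positive and increasing. By \eqref{large}, it is Cauchy as $L\to\infty$, and $I^{\mathbf X}_\e(t)\to ct$ in $L^1$ with $c=\lim c_L>0$.

\subsection{Part (2)}
Let $\chi\ge0$ be smooth, supported in $[T/2,3T/4]$, with integral $1$. Put
\[
U_\delta(s)=\frac1\delta\int_{s-\delta}^sX_{u-\delta,u}\,du,\qquad Y_s=\chi(s)\int_0^{T/4}\delta^{\kappa-H-1}U_\delta(s)\,d\delta .
\]
As in \eqref{Phi}, $\|U_\delta(t)-U_\delta(s)\|_q\lesssim\delta^H(1\wedge(|t-s|/\delta))$. Hence $(Y,0,0)\in\mathscr D^\kappa$. Let $\gamma(v)=\frac12(|v+1|^{2H}-2|v|^{2H}+|v-1|^{2H})$. For $s\ge2\delta$ and $0<s+v<T$, the covariance of $X$ gives $\partial_v\E[U_\delta(s)X_{s,s+v}]=\delta^{2H-1}\gamma(1+v/\delta)$. Therefore
\[
\E I^0_\e(T)=\int_0^{T/4}\delta^{\kappa+H-2}\psi(\e/\delta)\,d\delta,\qquad\psi(x)=\frac1{2x}\int_{-x}^x\gamma(1+v)\,dv .
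\]
The function $\gamma$ is even and integrable. It is strictly decreasing on $[0,1]$ and strictly increasing on $[1,\infty)$. So $\psi$ is continuous, $\psi(x)=O(1/x)$, and $\psi(x)>\psi(0)=2^{2H-1}-1$ for $x>0$.

If $\kappa>1-H$, then $\E\cI_T=\lim_\e\E I^0_\e(T)$ by Theorem \ref{T2}. Hence
\[
-\E\cE_\e(T)=\int_0^{T/4}\delta^{\kappa+H-2}\big(\psi(\e/\delta)-\psi(0)\big)\,d\delta\gtrsim\e^{\kappa+H-1},
\]
where we kept only $\delta\in[\e/2,\e]$. If $\kappa=1-H$, then $\E I^0_\e(T)=\int_{4\e/T}^\infty\psi(x)\,dx/x\to-\infty$, because $\psi(0)<0$. Since $I^0_\e(T)$ lies in the chaoses of order at most two, it cannot converge in probability.

\subsection{Part (3)}
Take $Y=X^1e_2$. Halving a cell $J$ changes the trapezoidal term in \eqref{trap} by $\Delta^{12}_J$. Hence, in $L^2$,
\[
I^0_{\e/2}(T)-I^0_\e(T)=\frac1\e\int_0^T\Delta^{12}_{[s,s+\e]}\,ds+O(\e^H).
\]
By \eqref{var} below with $N=2$, the variance of the integral term is asymptotic to $T\sigma^2_{H,2}\,\e^{4H-1}$, with $\sigma_{H,2}>0$. For $H\le\frac14$ this does not tend to zero. So $I^0_\e(T)$, which lies in the second chaos, does not converge in probability. \qed

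\section{Appendix}\label{app}

\subsection{Proof of Lemma \ref{area}}
It suffices to take $q=2$ and $\ell\le h$.

\medskip\noindent\textbf{Sums of triangles.} Consider non-overlapping intervals $J$ of length $\delta$, and arbitrary intervals $K_J$ of length at most $\ell$. Suppose that all of them lie in one interval $Q$ of length $h$. We claim that, for any fixed choice of signs,
\begin{align}
\Big\|\sum_J\Delta_J\Big\|_2&\lesssim\Theta:=\delta^{2H-\frac12}h^{\frac12},\label{d1}\\
\Big\|\sum_JX_{K_J}\otimes\Delta_J\Big\|_2&\lesssim\delta^{2H-\frac12}\ell^{H-\frac14}h^{\frac34},\label{d2}\\
\Big\|\sum_JX_{J^\pm}\otimes X_{J^\pm}\otimes X_{J^\pm}\Big\|_2&\lesssim\delta^{3H-\frac34}h^{\frac34}.\label{d3}
\end{align}
Assumption G and the bound $|\E X^i_IX^i_J|\lesssim(|I||J|)^H$ give, for partitions of $Q$ with meshes at most $\delta'$ and $\delta$,
\begin{equation}\label{HS}
\sum_{I,J}|\E X^i_IX^i_J|^2\lesssim(\delta\delta')^{2H-\frac12}h .
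\end{equation}
In particular, the covariance matrix of the family $(X^i_{J^\pm})_J$ has Hilbert--Schmidt norm $\lesssim\Theta$.

Let $\xi_J$ and $\eta_J$ be components of $X_{J^\pm}$. If the components are different, then
\[
\E\Big|\sum_J\xi_J\eta_J\Big|^2=\sum_{J,J'}\E[\xi_J\xi_{J'}]\,\E[\eta_J\eta_{J'}]\lesssim\Theta^2 .
\]
This proves \eqref{d1}.

Next, let $\zeta_J$ be a component of $X_{K_J}$. The third-chaos part of $\sum_J\zeta_J\xi_J\eta_J$ has variance at most
\[
6\sum_{J,J'}\big|\E[\zeta_J\zeta_{J'}]\,\E[\xi_J\xi_{J'}]\,\E[\eta_J\eta_{J'}]\big|\lesssim\ell^{2H}\Theta^2 .
\]
As $\ell\le h$, this is within the bound \eqref{d2}. The first-chaos part consists of $\sum_Jc_J\eta_J$, with $c_J=\E[\zeta_J\xi_J]$, and two similar sums. Up to a countable set, $K_J$ is a union of non-overlapping dyadic subintervals of $Q$ of length at most $\ell$, with at most two in each generation. Applying \eqref{HS} to each generation, we get
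\[
\Big(\sum_Jc_J^2\Big)^{\frac12}\lesssim\sum_{\delta'=2^{-n}h\le\ell}(\delta\delta')^{H-\frac14}h^{\frac12}\lesssim(\delta\ell)^{H-\frac14}h^{\frac12}.
\]
Hence $\|\sum_Jc_J\eta_J\|_2\lesssim\Theta^{1/2}(\delta\ell)^{H-1/4}h^{1/2}$, which is the right side of \eqref{d2}. The sum with coefficients $\E[\zeta_J\eta_J]$ is treated in the same way. The sum with coefficients $\E[\xi_J\eta_J]$ vanishes in \eqref{d2}. In \eqref{d3} the three factors play the same role, and we take $\ell=\delta$. The claim is proved.

\medskip\noindent\textbf{The third level.} In the tensor algebra truncated at level three,
\[
\exp(X_{J^-})\otimes\exp(X_{J^+})=\exp(X_J)+\Delta_J+C_J,
\]
where $C_J$ is a fixed linear combination of the monomials in \eqref{d3}. Apply Chen's relation to successive dyadic interpolations of $X$ on $I=[x,y]$. We obtain
\begin{equation}\label{lev3}
\XX^{(3)}_I=\tfrac16X_I^{\otimes3}+\sum_{n\ge0}\ \sum_{J=[v,w]\in\cP_n(I)}\big(X_{x,v}\otimes\Delta_J+\Delta_J\otimes X_{w,y}+C_J\big).
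\end{equation}
Also, $\XX_I\otimes X_I=\frac12X_I^{\otimes3}+A_I\otimes X_I$, and $X_I^{\otimes3}$ is a sum of monomials as in \eqref{d3}. The powers of $\delta$ in \eqref{d1}--\eqref{d3} are positive, so these bounds are summable over dyadic $\delta$. Together with \eqref{tri} and \eqref{lev3} on a single interval, they give the estimates for $\XX_{s,t}$ and $B_{s,t}$.

\medskip\noindent\textbf{Averaging.} If $h<\e$, then \eqref{a1}--\eqref{a3} follow from these estimates by the triangle inequality. If $h\ge\e$, write
\[
\frac1\e\int_s^tF(u)\,du=\int_0^1\sum_{k\ge0:\,u_k<t}F(u_k)\,d\tau,\qquad u_k=s+(k+\tau)\e .
\]
The cells $[u_k,u_k+\e]$ are non-overlapping and lie in $[s,s+2h]$. Expand each cell by \eqref{tri} or \eqref{lev3}, apply \eqref{d1}--\eqref{d3} with $\delta=2^{-n}\e$, and sum over $n$. For \eqref{a2} we take $K_J=[u_k^*,u_k]$. For \eqref{a3} the intervals $K_J$ have length at most $\e$. \qed

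\subsection{Proof of Lemma \ref{clt}}
\textbf{Covariances.} Replacing $X$ by a two-sided fractional Brownian motion changes $W^\e$ by $O(\e^{1/2})$. Let $N=2^n$, and let $A^N$ be the sum of the first $n$ levels in \eqref{tri}, that is, the area of the inscribed polygon with $N$ steps. With $\xi_u=X_{u,u+1/N}$,
\[
A^{N,ij}_{u,u+1}=\frac12\sum_{k,l=0}^{N-1}\operatorname{sgn}(l-k)\,\xi^i_{u+k/N}\,\xi^j_{u+l/N},\qquad i\neq j .
\]
The stationary process $\xi^i$ has the square-integrable spectral density
\[
\varphi(x)=4k_H|x|^{-1-2H}\sin^2\frac{x}{2N},\qquad k_H=\frac{\Gamma(2H+1)\sin(\pi H)}{2\pi}.
\]
So the covariance function of $u\mapsto A^{N,ij}_{u,u+1}$ is integrable. By Plancherel's theorem, its integral is
\[
\sigma^2_{H,N}=2\pi\int_\R\Big|\sum_{m=1}^{N-1}(N-m)\sin\frac{mx}N\Big|^2\varphi(x)^2\,dx=2\pi k_H^2\int_\R\frac{(N\sin(x/N)-\sin x)^2}{|x|^{2+4H}}\,dx .
\]
By scaling, for every $H\in(0,\frac12)$,
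\begin{equation}\label{var}
\e^{-1-4H}\,\E\Big[\int_0^tA^{N,ij}_{u,u+\e}\,du\int_0^{t'}A^{N,ij}_{u,u+\e}\,du\Big]\longrightarrow\sigma^2_{H,N}\,(t\wedge t').
\end{equation}
For $H>\frac14$, dominated convergence gives $\sigma_{H,N}\to\sigma_H$. By \eqref{d1}, replacing $A$ by $A^N$ changes $W^\e_t$ by $O(N^{1/2-2H})$ in $L^2$, uniformly in $\e$. Different pairs $i<j$ are uncorrelated, as one sees by changing the sign of one component. So the covariances of $W^\e$ converge to those of $\sigma_HW$.

\medskip\noindent\textbf{Asymptotic normality.} By \eqref{op}, a kernel $\sum_J\1_{J^\mp}e_i\otimes\1_{J^\pm}e_j$, built on non-overlapping intervals of length $\delta$, has operator norm $\lesssim\delta^{2H}$. Hence $W^{\e,ij}_t$ is a double Wiener integral whose kernel has bounded Hilbert--Schmidt norm and operator norm
\[
\lesssim\e^{\frac12-2H}\sum_n(2^{-n}\e)^{2H}\lesssim\e^{\frac12}.
\]
The contraction of this kernel with itself therefore tends to zero. By the fourth moment theorem \cite{NP,PT}, a vector of single and double Wiener integrals with convergent covariances and vanishing contractions is asymptotically Gaussian. We apply this to finitely many values of $X$ and $W^\e$. They are uncorrelated, so the limit of $W^\e$ is independent of $X$. Since $W^\e$ is $\sigma(X)$-measurable, the convergence is stable. \qed

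\end{document}
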